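# Estimating the relaxation time from one trajectory: a short proof via Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu, Kontorovich, Levin, Peres and Szepesvári proved that the absolute spectral gap $\gamma$ of a reversible chain can be estimated to relative error $\varepsilon$ from one trajectory of length $\tilde O(1/(\pi_\star\gamma\varepsilon^2))$. We give a short proof from two one-step supermartingale computations. It uses no blocking, mixing estimates, skipped chains or doubling search. It also shows that the plain plug-in estimator attains this rate, with a single logarithm. The guarantees for the original estimators follow as corollaries, as do fully empirical confidence intervals at the same rate.

## 1. Introduction

Let $X_0,X_1,\dots$ be an irreducible, aperiodic, reversible Markov chain on $\{1,\dots,d\}$, $d\ge2$, with an arbitrary initial law. Its transition matrix $P$ has stationary law $\pi$ and eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_d>-1$. Put
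$$\pi_\star=\min_x\pi_x,\qquad \gamma=1-\max\{\lambda_2,|\lambda_d|\}=\min\{1-\lambda_2,\,1+\lambda_d\}.$$
These two numbers control the mixing time [10, Chapter 12]:
$$(1/\gamma-1)\ln2\le t_{\rm mix}\le\gamma^{-1}\ln(4/\pi_\star).\tag{1}$$
Throughout, $\varepsilon,\delta\in(0,1)$ and
$$\ell=\ln(8d/\delta).$$

### Previous results

Hsu, Kontorovich and Szepesvári [2] showed that a plug-in estimator of $\gamma$ has relative error $\varepsilon$ after $\tilde O(1/(\pi_\star\gamma^3\varepsilon^2))$ steps. Levin and Peres [3] reduced this to $\tilde O(1/(\pi_\star\gamma\varepsilon^2))$. They apply that estimator to the skipped chain $(X_{at})_t$ and choose $a$ by doubling.

The combined result is the main theorem of [1] (Theorem 3.4). Its hidden factor is a product of two logarithms. Its proof has four parts:

1. a cited Bernstein inequality for Markov chains, which controls visit counts;
2. an additive spectral-norm estimate, obtained by blocking, coupling to independent blocks, and the matrix Bernstein inequality;
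3. perturbation bounds for the nonstationary start and the normalization;
4. the doubling search, which converts additive error to relative error.

The same paper constructs empirical confidence intervals by a separate argument using group inverses (Theorems 4.1 and 4.2).

Wolfer and Kontorovich [4] showed that the rate is optimal up to logarithms for uniform $\pi$, and simplified the intervals. In [4, 5] they treat nonreversible chains, again through additive estimates and skipped chains. Combes and Touati [6] study low-memory estimators, and Huang and Li [7] give additive bounds for empirical transition frequencies. I know of no earlier proof of the rate above that avoids skipped chains.

### What is new

Observe $X_0,\dots,X_n$, and let $e_x$ denote the coordinate vectors. Define the symmetrized transition counts and their row sums by
$$A_n=\frac12\sum_{t=1}^n\big(e_{X_{t-1}}e_{X_t}^\top+e_{X_t}e_{X_{t-1}}^\top\big),\qquad D_n=\operatorname{diag}(A_n\mathbf 1).$$
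The matrix $\hat P=D_n^{-1}A_n$ is stochastic and reversible with respect to $\hat\pi_x=D_n(x,x)/n$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_d$ be its eigenvalues, and let $\hat\gamma=\min\{1-\hat\lambda_2,1+\hat\lambda_d\}$. Set $\hat\gamma=0$ if some state is unvisited.

**Theorem 1.** *With probability at least $1-\delta$, for every*
$$n\ge\frac{900\,\ln(8d/\delta)}{\pi_\star\gamma\,\varepsilon^2},$$
*we have $|\hat\gamma/\gamma-1|\le\varepsilon$, and $|\hat\pi_x/\pi_x-1|\le\varepsilon/3$ for all $x$.*

Sections 2 and 3 contain the whole proof. The idea is to approximate the quadratic forms of $I-P$ and $I+P$ in *relative* error. Each empirical form is a sum of positive semidefinite terms, one per step. Positivity lets relative errors in the visit counts pass to the forms without loss, so there is no additive error to convert.

The remaining sections give consequences. Section 4 derives Theorems 3.3 and 3.4 of [1] for exactly the estimators defined there. Section 5 obtains the coverage and rates of Theorems 4.1 and 4.2 of [1], with a simpler procedure in place of their Algorithm 1. The lower bounds of [1] are not treated here.

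### Tools and credit

Beyond linear algebra, the proof of Theorem 1 uses two classical facts.

* **Golden–Thompson inequality** [8]. For real symmetric $S,Z$, we have $\operatorname{tr}e^{S+Z}\le\operatorname{tr}(e^Se^Z)$.
* **Ville's maximal inequality.** A nonnegative supermartingale satisfies $\Pr(\sup_nM_n\ge b)\le\mathbb EM_0/b$ for $b>0$. For one fixed $n$, Markov's inequality suffices.

The individual techniques are known. Relative approximation of a Laplacian by sampled edges comes from spectral sparsification [9], where $I-P$ and $I+P$ have also been approximated together [11]. Lemma 3 uses the Donsker–Varadhan ratio $Pu/u$, with $u$ built from the Poisson equation. Lemma 4 is the trace-exponential method of Ahlswede and Winter [12], in the martingale form of Oliveira [13] and Tropp [14]. Matrix martingales were applied to the additive version of our problem in [4]. Both lemmas are proved in full below.

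## 2. Two Laplacians

Write $\preceq$ for the semidefinite order, $|f|$ for the Euclidean norm, and $\Pi=\operatorname{diag}(\pi)$. For each sign, put
$$Q^\pm_{xy}=\tfrac12(e_x\pm e_y)(e_x\pm e_y)^\top\succeq0.$$
The true and empirical Laplacians are
$$L^\pm=\sum_{x,y}\pi_xP_{xy}Q^\pm_{xy}=\Pi(I\pm P),\qquad L_n^\pm=\sum_{t=1}^nQ^\pm_{X_{t-1}X_t}=D_n\pm A_n.$$

Let $V^+=\mathbb R^d$ and $V^-=\mathbf 1^\perp$. All the matrices with a minus sign annihilate $\mathbf 1$, so inequalities between them need only be checked on $V^-$.

Let $\alpha$ be the largest number such that $f^\top L^\pm f\ge\alpha|f|^2$ for both signs and all $f\in V^\pm$. Then
$$\alpha\ge\pi_\star\gamma.\tag{2}$$
Indeed, $f^\top L^+f\ge\gamma\sum_x\pi_xf_x^2\ge\pi_\star\gamma|f|^2$. For $f\perp\mathbf 1$, with $\bar f=\sum_x\pi_xf_x$, we have
$$f^\top L^-f\ge\gamma\sum_x\pi_x(f_x-\bar f)^2\ge\pi_\star\gamma\,|f-\bar f\mathbf 1|^2\ge\pi_\star\gamma|f|^2.$$

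**Theorem 2.** *Let $m=100\ell/(\alpha\varepsilon^2)$. With probability at least $1-\delta$, for both signs and all $n\ge0$,*
$$-\tfrac\varepsilon2(n+m)L^\pm\preceq L_n^\pm-nL^\pm\preceq\tfrac\varepsilon2(n+m)L^\pm.\tag{3}$$

**Proof of Theorem 1 from Theorem 2.** For $n\ge m$, (3) gives
$$(1-\varepsilon)nL^\pm\preceq L_n^\pm\preceq(1+\varepsilon)nL^\pm.$$
Averaging over the two signs gives $(1-\varepsilon)n\Pi\preceq D_n\preceq(1+\varepsilon)n\Pi$. In particular, every state has been visited.

The numbers $1\pm\lambda_i$ and $1\pm\hat\lambda_i$ are, respectively, the Courant–Fischer min–max values of
$$\frac{f^\top L^\pm f}{f^\top\Pi f}\qquad\text{and}\qquad\frac{f^\top L_n^\pm f}{f^\top D_nf}.$$
For every $f$, the second quotient lies between $\frac{1-\varepsilon}{1+\varepsilon}$ and $\frac{1+\varepsilon}{1-\varepsilon}$ times the first. The same is therefore true of the min–max values. Hence
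$$\frac{1-\varepsilon}{1+\varepsilon}\le\frac{\hat\gamma}{\gamma}\le\frac{1+\varepsilon}{1-\varepsilon},\qquad1-\varepsilon\le\frac{\hat\pi_x}{\pi_x}\le1+\varepsilon\quad\text{for all }x.\tag{4}$$
Replace $\varepsilon$ by $\varepsilon/3$ and use (2). ∎

## 3. Proof of Theorem 2

Let $N_x(n)=\#\{0\le t<n:X_t=x\}$. Fix a real number $s$, of either sign, with $|s|\le1/10$, and put
$$c=s+2s^2,\qquad R=2/\alpha.$$

**Lemma 3 (visits).** *Fix a state $x$. With probability at least $1-2e^{-\ell}$,*
$$sN_x(n)\le(cn+R\ell)\,\pi_x\qquad\text{for all }n.$$

*Proof.* The vector $e_x-\pi$ lies in $V^-$ and has norm at most $\sqrt2$. So $L^-g=e_x-\pi$ has a solution with $|g|\le\sqrt2/\alpha$. Any two coordinates of this solution differ by at most $\sqrt2\,|g|\le R$. After subtracting a constant from $g$, we have
$$g-Pg=e_x/\pi_x-\mathbf 1,\qquad g(x)=0,\qquad\max_y|g(y)|\le R.$$

Let $u=\mathbf 1+sg/R$. Then $u(x)=1$ and $|u(y)-1|\le|s|$. It follows that $s/u(y)\le s+s^2/(1-|s|)\le c$, and so
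$$\frac{(Pu)(y)}{u(y)}=1+\frac1R\Big(\frac{s}{u(y)}-\frac{s\,1_{\{y=x\}}}{\pi_x}\Big)\le\exp\Big(\frac{c-s\,1_{\{y=x\}}/\pi_x}{R}\Big).$$
This says that
$$M_n=u(X_n)\exp\Big(\frac{sN_x(n)/\pi_x-cn}{R}\Big)$$
is a positive supermartingale, with $M_0\le1+|s|$. If the claimed inequality fails at time $n$, then $M_n\ge(1-|s|)e^\ell$. Apply Ville's inequality. ∎

Now fix one of the two Laplacians and drop the superscript $\pm$. Put
$$B_x=\sum_yP_{xy}Q_{xy}\succeq0,\qquad\bar L_n=\sum_xN_x(n)B_x.$$
Note that $L=\sum_x\pi_xB_x$.

**Lemma 4 (transitions).** *With probability at least $1-de^{-\ell}$,*
$$sL_n\preceq c\bar L_n+R\ell\,L\qquad\text{for all }n.$$

*Proof.* Work on $V$, where $L$ is invertible. For $f\in V$, we have $f^\top Q_{xy}f\le2|f|^2\le R\,f^\top Lf$. Therefore
$$Y_t=R^{-1}L^{-1/2}Q_{X_{t-1}X_t}L^{-1/2}$$
satisfies $0\preceq Y_t\preceq I$.

Write $\mathbb E_{t-1}$ for expectation given $X_0,\dots,X_{t-1}$. Put
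$$\bar Y_t=\mathbb E_{t-1}Y_t=R^{-1}L^{-1/2}B_{X_{t-1}}L^{-1/2},\qquad Z_t=sY_t-c\bar Y_t.$$
Since $Y_t^2\preceq Y_t$ and $c^2-2sc=4s^4-s^2\le0$,
$$\mathbb E_{t-1}Z_t=-2s^2\bar Y_t,\qquad\mathbb E_{t-1}Z_t^2=s^2\,\mathbb E_{t-1}Y_t^2+(c^2-2sc)\bar Y_t^2\preceq s^2\bar Y_t.$$
The eigenvalues of $Z_t$ lie in $[-1,1]$, where $e^z\le1+z+z^2$. Thus $\mathbb E_{t-1}e^{Z_t}\preceq I$.

Let
$$S_n=\sum_{t=1}^nZ_t=R^{-1}L^{-1/2}(sL_n-c\bar L_n)L^{-1/2}.$$
By Golden–Thompson,
$$\mathbb E_{n-1}\operatorname{tr}e^{S_n}\le\operatorname{tr}\big(e^{S_{n-1}}\,\mathbb E_{n-1}e^{Z_n}\big)\le\operatorname{tr}e^{S_{n-1}}.$$
So $\operatorname{tr}e^{S_n}$ is a positive supermartingale starting at $\dim V\le d$. If the claimed inequality fails at time $n$, then $S_n$ has an eigenvalue above $\ell$, so $\operatorname{tr}e^{S_n}\ge e^\ell$. Apply Ville's inequality. ∎

**Proof of Theorem 2.** For both values $s=\pm\varepsilon/10$, apply Lemma 3 to every state and Lemma 4 to both Laplacians. The total failure probability is at most $8de^{-\ell}=\delta$.

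Multiply the inequality of Lemma 3 by $B_x\succeq0$ and sum over $x$. This gives $s\bar L_n\preceq(cn+R\ell)L$. Since $c=(1+2s)s$ and $1+2s>0$, Lemma 4 yields
$$sL_n\preceq\big[(1+2s)(cn+R\ell)+R\ell\big]L.$$
Subtract $snL$ and use $R\ell=2s^2m$:
$$s(L_n-nL)\preceq4(1+s)s^2(n+m)L\preceq5s^2(n+m)L.$$
Dividing by $|s|=\varepsilon/10$ gives the two sides of (3). ∎

This completes the proof of Theorem 1.

## 4. The original estimators

The theorems of [1] concern particular estimators, which we now recover. Let $k=n+1\ge2$ be the number of observed states.

The *plug-in estimators* of [1] are $\pi'_x=N_x(k)/k$, $\pi'_\star=\min_x\pi'_x$, and
$$\gamma'=1-\min\{1,\max\{\lambda'_2,|\lambda'_d|\}\}.$$
Here $\lambda'_i$ are the ordered eigenvalues of $(D')^{-1/2}A_n(D')^{-1/2}$, with $D'=n\operatorname{diag}(\pi')$. If a state is unvisited, $\gamma'=0$.

The *doubling estimator* $\tilde\gamma$ is defined when $k$ is a power of two. For $a=1,2,4,\dots$, let $\gamma'(a)$ be $\gamma'$ computed from every $a$-th observation, $k/a$ observations in all. Let $b$ be the first $a$ for which $\gamma'(a)>0.31$ or $a=k$. Then $\tilde\gamma=1-(1-\gamma'(b))^{1/b}$.

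**Corollary 5.**

*(a) If $k\ge4000\,\ell/(\pi_\star\gamma\varepsilon^2)$, then $|\gamma'/\gamma-1|\le\varepsilon$ with probability at least $1-\delta$.*

*(b) For any $k\ge2$, put $r=\ell/(\pi_\star\gamma k)$. With probability at least $1-2\delta$,*
$$|\gamma'-\gamma|\le64\sqrt r,\qquad|\pi'_\star-\pi_\star|\le\pi_\star(4\sqrt r+20r).$$

*(c) Let $K=\lfloor\log_2(1/\gamma)\rfloor$. If $k$ is a power of two and*
$$k\ge\frac{10^6\ln(8d(K+1)/\delta)}{\pi_\star\gamma\varepsilon^2},$$
*then $|\tilde\gamma/\gamma-1|\le\varepsilon$ with probability at least $1-\delta$.*

Since $2\le d\le1/\pi_\star$, part (b) with $\delta/2$ in place of $\delta$ implies Theorem 3.3 of [1]. Part (c) is Theorem 3.4 of [1], with one logarithm removed. Part (a) shows that the doubling search is not needed.

*Proof.* (a) Apply Theorem 1 with $\varepsilon/2$. On its event, $|\hat\gamma-\gamma|\le\varepsilon\gamma/2$ and $D_n(x,x)\ge n\pi_\star/2$ for all $x$.

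Both $D_n(x,x)$ and $D'(x,x)$ lie in $[N_x(k)-1,N_x(k)]$, so they differ by at most $1$. Also $|f^\top A_nf|\le f^\top D_nf$, because $L_n^\pm\succeq0$. Hence, for $f\ne0$,
$$\left|\frac{f^\top A_nf}{f^\top D'f}-\frac{f^\top A_nf}{f^\top D_nf}\right|\le\frac{|f^\top(D_n-D')f|}{f^\top D'f}\le\frac1{n\pi_\star/2-1}\le\frac{\varepsilon\gamma}2.$$
By min–max, $|\lambda'_i-\hat\lambda_i|\le\varepsilon\gamma/2$ for all $i$. Therefore $|\gamma'-\hat\gamma|\le\varepsilon\gamma/2$.

(b) If $4000r<1$, the first bound follows from (a) with $\varepsilon=\sqrt{4000r}$. Otherwise it is trivial, since $\gamma,\gamma'\in[0,1]$.

For the second bound, let $\eta=\min\{1/10,\sqrt r\}$ and apply Lemma 3 with $s=\pm\eta$. Since $R\ell/k\le2r$, with probability at least $1-\delta/2$ we have
$$|\pi'_x/\pi_x-1|\le2\eta+2r/\eta\le4\sqrt r+20r\qquad\text{for all }x.$$
The same relative bound then holds for the minima.

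(c) The chain $P^a$ has stationary law $\pi$ and gap $\gamma(a)=1-(1-\gamma)^a$. For $a\le2^K$ we have $a\gamma\le1$, so
$$a\gamma/2\le1-e^{-a\gamma}\le\gamma(a)\le a\gamma.$$
In particular, $(k/a)\gamma(a)\ge k\gamma/2$. By (a) and a union bound, with probability at least $1-\delta$,
$$|\gamma'(a)/\gamma(a)-1|\le\varepsilon/10\qquad\text{for }a=1,2,4,\dots,2^K.$$
Since $\gamma(2^K)\ge1-e^{-1/2}>0.39$, the search stops at some $b\le2^K$. If $b=1$, we are done.

Otherwise $\gamma(b/2)\le0.31/0.9<0.35$, so $\gamma(b)<1-0.65^2<0.58$ and $\gamma'(b)<2/3$. On $[0,2/3]$, the function $z\mapsto1-(1-z)^{1/b}$ has derivative between $0$ and $3/b$. Therefore
$$|\tilde\gamma-\gamma|\le\frac3b\cdot\frac\varepsilon{10}\,\gamma(b)\le\varepsilon\gamma.\qquad∎$$

## 5. Fully empirical confidence intervals

Theorem 2 also applies before time $m$, and this lets the path certify its own accuracy. Define the observable quantities
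$$\alpha_n=\min_\pm\ \min_{f\in V^\pm,\ |f|=1}f^\top L_n^\pm f,\qquad\rho_n=\sqrt{150\,\ell/\alpha_n}\in(0,\infty].$$
If $\rho_n<1/2$, report
$$\gamma\in\Big[\hat\gamma\,\frac{1-\rho_n}{1+\rho_n},\ \hat\gamma\,\frac{1+\rho_n}{1-\rho_n}\Big],\qquad\pi_x\in\Big[\frac{\hat\pi_x}{1+\rho_n},\ \frac{\hat\pi_x}{1-\rho_n}\Big].\tag{5}$$
Otherwise report $[0,1]$ for each parameter. Taking minima of the endpoints over $x$ gives an interval for $\pi_\star$. Then (1) gives one for $t_{\rm mix}$.

**Corollary 6.**

*(a) Fix any $n\ge1$. With probability at least $1-\delta$, all the reported intervals are correct. If $n>1200\ell/(\pi_\star\gamma)$, then on the same event*
$$\rho_n\le\sqrt{300\,\ell/(\pi_\star\gamma n)}<1/2.$$

*(b) For $\varepsilon\le1/2$, let $\tau=\min\{n:\rho_n<\varepsilon\}$. With probability at least $1-\delta$, the estimates at time $\tau$ satisfy (4). Moreover,*
$$\mathbb E\tau\le\frac1{1-\delta}\Big(1+\frac{300\,\ell}{\pi_\star\gamma\varepsilon^2}\Big).$$

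*Proof.* For $\varepsilon\le1/2$, (3) gives $|\alpha_n-n\alpha|\le(n+m)\alpha/4$. Thus $\alpha_n\le3m\alpha/2$ for $n\le m$, and $\alpha_n\ge n\alpha/2$ for $n\ge m$. Equivalently,
$$\rho_n\ge\varepsilon\quad\text{for }n\le m,\qquad\rho_n\le\sqrt{300\ell/(\alpha n)}\quad\text{for }n\ge m.\tag{6}$$

(a) Apply Theorem 2 with the deterministic value $\varepsilon=\min\{1/2,\sqrt{100\ell/(\alpha n)}\}$. Then $m=\max\{n,400\ell/\alpha\}$, so $\rho_n\ge\varepsilon$ by (6).

If $\rho_n<1/2$, then $\varepsilon<1/2$, which forces $m=n$. So (4) holds with $\varepsilon$, and hence with $\rho_n$ in its place. This is (5). If $n>1200\ell/(\pi_\star\gamma)$, then again $m=n$, and the bound on $\rho_n$ follows from (2) and (6).

(b) Let $T=\lfloor3m\rfloor+1$. On the event of Theorem 2, (6) gives $m<\tau\le T$. So (4) holds at time $\tau$.

The Laplacians of a path dominate those of any of its segments. Hence $\tau>jT$ requires each of $j$ consecutive $T$-step segments to fail the stopping test on its own. Theorem 2 holds for every initial law, so the Markov property gives $\Pr(\tau>jT)\le\delta^j$. Thus $\mathbb E\tau\le T/(1-\delta)$, and (2) finishes the proof. ∎

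Finally, the ergodic theorem gives $L_n^\pm/n\to L^\pm$ almost surely, so $\sqrt n\,\rho_n\to\sqrt{150\ell/\alpha}$. The intervals for $\gamma$, $\pi_x$ and $\pi_\star$ therefore have almost sure asymptotic widths
$$O\Big(\sqrt{\frac{\gamma\ell}{\pi_\star n}}\Big),\qquad O\Big(\pi_x\sqrt{\frac{\ell}{\pi_\star\gamma n}}\Big),\qquad O\Big(\sqrt{\frac{\pi_\star\ell}{\gamma n}}\Big),$$
with absolute constants. The third is within the rate for $\pi_\star$ in Theorem 4.2 of [1]. The first two improve the rates in Theorems 4.1 and 4.2 there, which carry a factor $\sqrt{\log\log n}$ or $\sqrt{\log n}$.
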